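\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bE}{\mathbb{E}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\,\mathrm{d}}\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title{Existence of stochastic semiflows for linear and nonlinear\\stochastic equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic equation with memory is called regular if its solution has a version that is almost surely continuous in the initial segment. We determine all regular linear autonomous equations, which solves a classification problem of Mohammed. On the usual Hilbert state space, regularity holds if and only if the memory measure in the noise has, apart from an atom at lag zero, a density $\kappa$ with $\int u|\kappa(u)|^2\rd u<\infty$. On the space of continuous paths the exact condition is strictly weaker. The same conditions imply regularity of every nonlinear equation with a bounded Lipschitz drift and a $C_b^\infty$ diffusion coefficient. This follows from a general principle: the solution depends continuously on a deterministic input, almost surely, on every compact set of inputs on which the Wiener integral does.
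\end{abstract}

\noindent\textbf{Keywords:} Stochastic functional differential equations; stochastic semiflows; generic chaining; iterated stochastic integrals.

\tableofcontents

\section{Introduction}

This paper is concerned with the dependence of a stochastic equation with memory on its initial segment. Consider
\begin{equation}\label{NL}
\begin{cases}
\mathrm{d}X(t)=b\bigl((\mu*X)(t)\bigr)\rd t+\sigma\bigl((\nu*X)(t)\bigr)\rd W(t),\quad t>0,\\
X(0)=v,\qquad X=\eta\ \text{on }[-r,0),
\end{cases}
\end{equation}
where $W$ is an $m$-dimensional Brownian motion, $\mu$ and $\nu$ are finite $\bR^{l\times d}$-valued measures on $[0,r]$, and
\[
(\nu*X)(t):=\int_{[0,r]}\nu(\mathrm{d}u)X(t-u).
\]
The coefficients $b:\bR^l\to\bR^d$ and $\sigma:\bR^l\to\bR^{d\times m}$ are Lipschitz. The basic special case is the linear system
\begin{equation}\label{L}
\mathrm{d}X(t)=(\mu*X)(t)\rd t+\sum_{i=1}^m(\nu_i*X)(t)\rd W_i(t)
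\end{equation}
with $\bR^{d\times d}$-valued measures. Here $\nu$ denotes the $\bR^{md\times d}$-valued measure with blocks $\nu_1,\dots,\nu_m$. The initial datum $x=(v,\eta)$ belongs to one of the spaces
\[
E_p:=\bR^d\times L^p(-r,0;\bR^d)\quad(2\le p<\infty),\qquad E_\infty:=C([-r,0];\bR^d),
\]
where $v=\eta(0)$ if $p=\infty$. The space $E_2$ is usually called $M_2$. Each $x$ determines a unique solution $X^x$.

The equation is \emph{regular on $E_p$} if versions of the solutions can be chosen so that $x\mapsto X^x\in C([0,\infty);\bR^d)$ is almost surely continuous on $E_p$. Equivalently, the segment process has a version that is jointly continuous in $(t,x)$. Otherwise the equation is \emph{singular}. Regularity is what is needed to speak of a continuous stochastic semiflow on $E_p$, and the theory of Lyapunov spectra and stable manifolds on these spaces starts from it.

Ordinary stochastic differential equations with Lipschitz coefficients are always regular (see Kunita~\cite{Ku}). Mohammed~\cite{Mo86} discovered that $\mathrm{d}X(t)=X(t-r)\rd W(t)$ is singular. He raised the problem of classifying linear equations into regular and singular ones, already for the scalar equation $\mathrm{d}X=(\nu*X)\rd W$; see \cite{Mo98}. Mohammed and Scheutzow~\cite{MS96,MS97} proved regularity when the memory in the noise has a differentiable density. They proved singularity for measures supported away from zero whose Fourier coefficients decay slowly enough. In \cite{MS03} they constructed nonlinear semiflows when the memory enters the noise coefficient through a process of bounded variation. For discrete delays, Ghani Varzaneh, Riedel and Scheutzow~\cite{GRS} recovered a dynamical theory by replacing $E_p$ with random spaces of controlled paths. To our knowledge, the classification itself has remained open.

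Let $p'$ be the exponent conjugate to $p$. The answer is the following condition:
\begin{equation}\tag{$\mathrm R_p$}\label{R}
\nu\text{ has a density }\kappa\text{ on }(0,r],\quad\text{and}\quad k(a):=\Bigl(\int_a^r|\kappa(u)|^2\rd u\Bigr)^{1/2}\text{ belongs to }L^{p'}(0,r).
\end{equation}
For $p=2$ it reads $\int_0^ru|\kappa(u)|^2\rd u<\infty$. It involves neither $\mu$ nor $\nu(\{0\})$, and it asks for no smoothness of $\kappa$.

In the linear case, a variation of constants formula represents the solution by a random kernel, and \eqref{R} is the integrability of this kernel. The nonlinear case is harder. The initial segment acts through an input $f\in L^2(0,T)$, and \eqref{R} only says that $f\mapsto\int f\rd W$ is continuous on the relevant set of inputs. There is no room left for a Kolmogorov-type argument on the solutions. We therefore apply Talagrand's chaining~\cite{Ta87,Ta14} only to single and double Wiener integrals. A double integral is both a forward and a backward It\^o integral, and we always use the representation whose integrand comes from the coarser level of the chaining. This gives a bound without loss.

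The rest of the argument is pathwise and uses known ideas from rough path theory~\cite{Ly}. These are the expansions of Davie~\cite{Da} and Gubinelli~\cite{Gu}, the delayed L\'evy area of Neuenkirch, Nourdin and Tindel~\cite{NNT}, and the field-valued drivers of Bailleul and Riedel~\cite{BR}.

Our results are the following.
\begin{itemize}
\item The linear system \eqref{L} is regular on $E_p$ if and only if \eqref{R} holds (Theorem~\ref{linear}).
\item Nonlinear equations depend continuously on an input ranging over any set on which the Wiener integral is uniformly continuous, and this hypothesis is optimal (Theorem~\ref{input} and Corollary~\ref{sde}).
\item Under \eqref{R}, equation \eqref{NL} is regular on $E_p$ for all bounded Lipschitz $b$ and all $\sigma\in C^\infty_b$ (Theorem~\ref{nonlinear}).
\item For scalar equations with $\nu$ supported away from zero, \eqref{R} is also necessary, for every nonconstant $\sigma\in C_b^\infty$ (Corollary~\ref{gap}). We do not prove necessity for general nonlinear equations.
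\end{itemize}

Section~\ref{S2} collects the tools. Section~\ref{S3} treats linear equations. In Section~\ref{S4} we estimate iterated integrals uniformly in the input and then turn to nonlinear equations.

\subsection*{Notations}

Constants $C,c>0$ may change from line to line. We write $\|\cdot\|$ for the norm of $L^2(0,T)$, and $B_R$ for the closed ball of radius $R$ in $\bR^l$. The class $C_b^\infty$ consists of the bounded functions with bounded derivatives of all orders. For an interval $I=[s,t]$ and a path $F$, we put $F_I=F_{s,t}:=F(t)-F(s)$ and $I-u:=[s-u,t-u]$. The same subscripts are used for general functions of intervals. The density $\kappa$ is extended by zero outside $(0,r]$. The contribution of the initial segment to $\nu*X$ is
\[
(\Psi_\nu\eta)(t):=\int_{(t,r]}\nu(\mathrm{d}u)\eta(t-u),\qquad t\ge0.
\]

\section{Preliminaries}\label{S2}

\subsection{GC sets}

For $f\in L^2(0,T;\bR^l)$, let $G(f):=\int_0^Tf\cdot\mathrm{d}\beta$, where $\beta$ is an $l$-dimensional Brownian motion. Suprema of Gaussian processes are taken over countable dense subsets.

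\begin{defi}
A set $\cF\subset L^2(0,T;\bR^l)$ is a \emph{GC set} if it is totally bounded and
\[
\phi(\delta):=\bE\sup\{G(f-g):f,g\in\cF,\ \|f-g\|\le\delta\}\to0\quad\text{as }\delta\downarrow0.
\]
\end{defi}

A compact set is GC exactly when $G$ has a continuous version on it. We use the majorizing measure theorem \cite{Ta87,Ta14} in the following form. For every countable $D\subset L^2$ there are sets $S_n\subset D$ with $|S_n|\le2^{2^n}$ and
\[
\sup_{h\in D}\sum_{n\ge0}2^{n/2}\operatorname{dist}(h,S_n)\le C\,\bE\sup_{h\in D}G(h).
\]

\begin{lemm}\label{nets}
Let $\cF$ be a countable GC set. There are finite sets $\{0\}=T_0\subset T_1\subset\cdots$ in $L^2$ with $\log|T_n|\le C2^n$ such that
\[
\ep_j:=\sup_{f\in\cF}\sum_{n\ge j}2^{n/2}\operatorname{dist}(f,T_n)
\]
is finite and tends to zero as $j\to\infty$.
\end{lemm}

\begin{proof}
For $i\ge1$, choose $\delta_i$ with $\phi(\delta_i)\le1/i$ and a finite $\delta_i$-net $F_i\subset\cF$. Let $S^i_n$ be the sets associated with $D=\{f-g:f,g\in\cF,\ \|f-g\|\le\delta_i\}$. Let $T_n$ consist of $0$ and of all the sets $F_i+S^i_{n'}$ with $i,n'\le n$ and $|F_i|\le2^n$. Then $\ep_j\le C/i$ as soon as $j\ge\max(i,\log_2|F_i|)$. Each $\ep_j$ is finite because $\cF$ is bounded.
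\end{proof}

\subsection{Two inequalities}

A real continuous martingale $M$ with $M(0)=0$ satisfies
\begin{equation}\label{exp}
\bP\bigl(|M(t)|>x,\ \langle M\rangle(t)\le y\bigr)\le2e^{-x^2/(2y)}.
\end{equation}
We also need Young's inequality for Riemann sums, which is the basis of the sewing lemma (see \cite{Ly,Gu}). Let $w$ be a finite nonatomic measure and let $\gamma>1$. If
\[
|\Xi_{s,\tau}+\Xi_{\tau,t}-\Xi_{s,t}|\le Kw([s,t])^\gamma\quad\text{for all $s<\tau<t$ in $I$},
\]
then every finite partition $\cP$ of $I$ satisfies
\begin{equation}\label{sew}
\Bigl|\sum_{I'\in\cP}\Xi_{I'}-\Xi_I\Bigr|\le C_\gamma Kw(I)^\gamma.
\end{equation}

\section{Linear equations}\label{S3}

Write $X_+:=X\mathbf 1_{[0,\infty)}$, so that $\nu*X=\Psi_\nu\eta+\nu*X_+$ on $[0,\infty)$.

\subsection{A variation of constants formula}

Let $L^2_{\rm ad}$ be the space of adapted square-integrable processes on $[0,T]$. For $\varphi\in L^2_{\rm ad}$, the equation
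\begin{equation}\label{free}
X(t)=\varphi(t)+\int_0^t\mu*X_+\rd s+\sum_i\int_0^t\nu_i*X_+\rd W_i
\end{equation}
has a unique solution in $L^2_{\rm ad}$, by contraction in an exponentially weighted norm. Write it as $X=\varphi+\cR\varphi$. By Doob's inequality, $\cR$ is a bounded linear operator from $L^2_{\rm ad}$ to $L^2(\Omega;C[0,T])$. It acts on matrices column by column.

\begin{prop}\label{suff}
Under \eqref{R}, the solution of \eqref{L} is given by a random bounded linear operator $E_p\to C([0,T];\bR^d)$, for every $T$.
\end{prop}

\begin{proof}
For $a\in(0,r)$, put
\[
Y_a(t):=\sum_i\int_0^t\kappa_i(s+a)\rd W_i(s),\qquad \varphi_a(t):=\mu((a,a+t))+Y_a(t),\qquad H_a:=Y_a+\cR\varphi_a.
\]
These are measurable in $a$, and $\|H_a\|_{L^2(\Omega;C[0,T])}\le C(1+k(a))$. By Fubini's theorem, $X^x$ solves \eqref{free} with $\varphi=v+\int_0^r\varphi_a\eta(-a)\rd a$. This Bochner integral converges because $k\in L^{p'}$. Hence
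\begin{equation}\label{VCF}
X^x(t)=v+(\cR I_d)(t)v+\int_0^t\Psi_\mu\eta\rd s+\int_0^rH_a(t)\eta(-a)\rd a.
\end{equation}
Choose a jointly measurable version of $H$. Since $p'\le2$,
\[
\bE\int_0^r\|H_a\|^{p'}_{C[0,T]}\rd a\le C\int_0^r(1+k(a))^{p'}\rd a<\infty.
\]
By H\"older's inequality, the right-hand side of \eqref{VCF} is almost surely a bounded operator on $E_p$.
\end{proof}

\subsection{Random linear functionals}

Let $C_0$ be the space of $\eta\in C([-r,0];\bR^d)$ with $\eta(0)=0$.

\begin{lemm}\label{density}
Let $J\subset(0,r)$ be an open interval and $2\le p\le\infty$. Let $\xi:C_0\to\bR^d$ be a random linear map that is almost surely continuous for the $L^p$ norm. Suppose that, for some $c>0$,
\[
\bP\bigl(|\xi(\eta)|\ge c\|\Psi_\nu\eta\|_{L^2(J)}\bigr)\ge c\qquad\text{whenever }\|\eta\|_{L^1}\le c\|\Psi_\nu\eta\|_{L^2(J)}.
\]
Then there is $\lambda\in L^{p'}(0,r)$ such that, for almost every $a\in(0,r)$, the measure $\nu$ has on $a+J$ a density of $L^2$ norm at most $\lambda(a)$.
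\end{lemm}

\begin{proof}
The map $\xi$ is integration against a random matrix-valued measure $\zeta$ on $[-r,0)$, which has a density in $L^{p'}$ if $p<\infty$. Choose an event $A$ with $\bP(A^c)\le c/2$ on which the norm of $\xi$ is bounded. Then $\bar\zeta:=\bE[|\zeta|\mathbf 1_A]+\mathrm{Leb}$ is a finite measure, with a density in $L^{p'}$ if $p<\infty$.

For $\eta$ as in the hypothesis, $\bE[|\xi(\eta)|\mathbf 1_A]\ge\frac{c^2}2\|\Psi_\nu\eta\|_{L^2(J)}$. For all other $\eta$ we have $\|\Psi_\nu\eta\|_{L^2(J)}\le\|\eta\|_{L^1}/c$. Thus
\[
\|\Psi_\nu\eta\|_{L^2(J)}\le C\int|\eta|\rd\bar\zeta,\qquad\eta\in C_0.
\]
Take $\eta=\chi_\ep(\cdot+a)e$, where $\chi_\ep$ is a mollifier and $e$ is a coordinate vector. Then $\Psi_\nu\eta(t)=(\nu*\chi_\ep)(t+a)e$. By Lebesgue's differentiation theorem, for almost every $a$,
\[
\limsup_{\ep\downarrow0}\|\nu*\chi_\ep\|_{L^2(a+J)}\le C\bar\zeta'(-a)=:\lambda(a),
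\]
where $\bar\zeta'$ is the density of the absolutely continuous part of $\bar\zeta$. Weak compactness in $L^2(a+J)$ gives the assertion.
\end{proof}

\subsection{The classification}

\begin{theo}\label{linear}
Let $2\le p\le\infty$. Equation \eqref{L} is regular on $E_p$ if and only if \eqref{R} holds.
\end{theo}

\begin{proof}
Sufficiency is Proposition~\ref{suff}. The versions for different integers $T$ agree almost surely, because $E_p$ is separable.

Conversely, suppose that the equation is regular. For the datum $(0,\eta)$ with $\eta\in C_0$, put
\[
M^\eta(t):=X(t)-\int_0^t\mu*X\rd s=\sum_i\int_0^t\nu_i*X\rd W_i,\qquad\xi(\eta):=M^\eta(r).
\]
The first expression shows that $\xi$ is almost surely continuous for the $L^p$ norm. It is almost surely $\mathbb Q$-linear on a countable dense $\mathbb Q$-subspace, and hence linear.

Take $T=r$. Gronwall's lemma gives $\sup_{[0,t]}|X|\le C(\|\eta\|_{L^1}+\sup_{[0,t]}|M^\eta|)$ for $t\le r$. Since $\Psi_\nu\eta=\nu*X-\nu*X_+$, the It\^o isometry and Doob's inequality yield
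\[
\|\Psi_\nu\eta\|\le C\bigl(\|\xi(\eta)\|_{L^2(\Omega)}+\|\eta\|_{L^1}\bigr).
\]
The Burkholder--Davis--Gundy inequality and Gronwall's lemma yield
\[
\|\xi(\eta)\|_{L^4(\Omega)}\le C\bigl(\|\Psi_\nu\eta\|+\|\eta\|_{L^1}\bigr).
\]
If $\|\eta\|_{L^1}\le c\|\Psi_\nu\eta\|$ with $c$ small, both norms of $\xi(\eta)$ are therefore comparable to $\|\Psi_\nu\eta\|$. By the Paley--Zygmund inequality, Lemma~\ref{density} applies with $J=(0,r)$. Since $a+J\supset(a,r]$, the measure $\nu$ has a density on $(0,r]$, and $k\le\lambda$ almost everywhere.
\end{proof}

\begin{exam}
Consider the scalar equation $\mathrm{d}X=(\nu*X)\rd W$ with $r=1$.
\begin{itemize}
\item[(i)] If $\nu$ has a nonzero singular part on $(0,1]$, the equation is singular on every $E_p$.
\item[(ii)] Let $\gamma<1$. The density $|u-\frac12|^{-\gamma}$ gives a regular equation if and only if $\gamma<\frac12$. The fractional density $u^{-\gamma}$ always does.
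\item[(iii)] The integrable density $\sum_{j\ge1}4^j\mathbf 1_{[2^{-j},2^{-j}+8^{-j}]}$ has $k(a)\asymp a^{-1/2}$ as $a\downarrow0$. The equation is regular on $C[-1,0]$ and singular on $M_2$.
\end{itemize}
\end{exam}

\section{Nonlinear equations}\label{S4}

In this section $b$ is bounded and Lipschitz, and $\sigma\in C^\infty_b$. The finite measures $\mu$ and $\nu$ are arbitrary. For inputs $f,g\in L^2(0,T;\bR^l)$, let $N=N^{f,g}$ be the solution of
\begin{equation}\label{N}
N(t)=\int_0^tb(g+\mu*N)\rd s+\int_0^t\sigma(f+\nu*N)\rd W,\quad t\in[0,T],\qquad N=0\ \text{on }(-\infty,0].
\end{equation}
All integrands are taken to be zero at negative times, and all time intervals lie in $(-\infty,T]$. We fix $\frac13<\alpha<\alpha_1<\frac12$. We write $\nu(\mathrm{d}u)=\theta(u)\bar\nu(\mathrm{d}u)$ with a probability measure $\bar\nu$ and a bounded function $\theta$.

\subsection{Double Wiener integrals}

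For bounded deterministic $h,h':[0,T]\to\bR^m$ and $u\in[0,r]$, put
\[
W(h)_{s,t}:=\int_s^th\cdot\mathrm{d}W,\qquad J^u(h,h')_{s,t}:=\int_s^tW(h)_{s-u,\tau-u}\,h'(\tau)\cdot\mathrm{d}W(\tau).
\]
With a nonzero $e\in L^2(0,T)$ we associate the probability measure
\[
w_e(\mathrm{d}t):=\frac12\Bigl(\frac{e(t)^2}{\|e\|^2}+\frac{\mathbf 1_{[-r,T]}(t)}{T+r}\Bigr)\rd t.
\]
The point of the next lemma is that the \emph{larger} of the two thresholds appears in the exponent.

\begin{lemm}\label{pair}
Let $|h|\le e$ and $|h'|\le e'$, with $\|e\|=\|e'\|=1$. Define
\[
H:=\sup_I\frac{|W(h)_I|}{w_e(I)^{\alpha_1}},\qquad H':=\sup_I\frac{|W(h')_I|}{w_{e'}(I)^{\alpha_1}},\qquad K:=\sup_I\frac{|J^u(h,h')_I|}{w_e(I-u)^\alpha w_{e'}(I)^\alpha}.
\]
For all $a,a'\ge1$, with constants depending only on $\alpha$ and $\alpha_1$,
\[
\bP(H>a)\le Ce^{-ca^2},\qquad\bP(H\le a,\ H'\le a',\ K>Caa')\le Ce^{-c\max(a,a')^2}.
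\]
\end{lemm}

\begin{proof}
The process $W(h)$ is a Brownian motion run with the clock $\int|h|^2$. This clock has total mass at most $1$ and is dominated by $2w_e$. So the first bound is the Gaussian tail of the H\"older norm of Brownian motion.

Write $J=J^u(h,h')$. It suffices to consider $I=[s,t]\subset[0,T]$. The variable $J_I$ is the double Wiener--It\^o integral of $h(\tau_1)\otimes h'(\tau_2)$ over $\{s-u<\tau_1<\tau_2-u<t-u\}$. It is therefore also the backward It\^o integral
\[
J_I=\int_{s-u}^{t-u}W(h')_{\tau+u,t}\,h(\tau)\cdot\overleftarrow{\mathrm{d}}W(\tau).
\]
Use the forward representation if $a\le a'$, and the backward one otherwise. On the event $A:=\{H\le a,\ H'\le a'\}$, the quadratic variation is then at most
\[
2\min(a,a')^2\bigl(w_e(I-u)\,w_{e'}(I)\bigr)^{2\alpha_1}.
\]

For $i,j\ge0$, let $\cP_{i,j}$ be the partition of $[0,T]$ by the points $t$ with $w_e([-u,t-u])\in2^{-i}\mathbb Z$ or $w_{e'}([0,t])\in2^{-j}\mathbb Z$. It has at most $2^i+2^j+1$ intervals. By \eqref{exp}, each $I\in\cP_{i,j}$ satisfies
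\[
\bP\bigl(A,\ |J_I|>aa'2^{-(i+j)\alpha}\bigr)\le2\exp\Bigl(-\tfrac14\max(a,a')^2\,2^{2(i+j)(\alpha_1-\alpha)}\Bigr).
\]
Sum over $I$, $i$ and $j$. On $A$, outside an event of probability at most $Ce^{-c\max(a,a')^2}$, we obtain $|J_I|\le aa'2^{-(i+j)\alpha}$ for all $I\in\cP_{i,j}$ and all $i,j$.

For an arbitrary $I$, choose $i,j$ with $2^{-i-1}<w_e(I-u)\le2^{-i}$ and $2^{-j-1}<w_{e'}(I)\le2^{-j}$. An interval of $\cP_{i+n,j+n}$ splits into at most three intervals of $\cP_{i+n+1,j+n+1}$. Hence, up to its endpoints, $I$ is a union of nonoverlapping intervals $I'$, a bounded number of them from each $\cP_{i+n,j+n}$, $n\ge0$. We have $J_{s,t}=J_{s,\tau}+J_{\tau,t}+W(h)_{s-u,\tau-u}W(h')_{\tau,t}$. Together with continuity, this gives
\[
|J_I|\le\sum_{I'}|J_{I'}|+\sum_{I'}|W(h)_{I'-u}|\sum_{I'}|W(h')_{I'}|\le Caa'2^{-(i+j)\alpha}.\qedhere
\]
\end{proof}

\subsection{Uniform bounds over a GC set}

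For $z,z'\in\bR^l$, define the $\bR^d$-valued fields
\begin{align*}
Z^f_{s,t}(z)&:=\int_s^t\sigma(f(\tau)+z)\rd W(\tau),\\
A^{f,u}_{s,t}(z',z)&:=\int_s^tD\sigma(f(\tau)+z)\bigl[\theta(u)Z^f_{s-u,\tau-u}(z')\bigr]\rd W(\tau).
\end{align*}
Fix $f$. By Kolmogorov's criterion (see \cite{Ku}), these fields have versions that are smooth in $(z',z)$, with derivatives taken under the integral sign. Apart from the bounded factor $\theta(u)$, the fields and their derivatives are jointly continuous in all variables.

We fix an exponent $P\ge1/(1-2\alpha)$ with $(2l+1)/P\le\alpha/2$.

\begin{prop}\label{driver}
Let $\cF$ be a countable GC set. There are a function $\rho$ with $\rho(0+)=0$ and a finite random variable $L$ such that the following holds almost surely. For all $f,\tilde f\in\cF$ and $R\ge1$, there are a nonatomic measure $w$ on $\bR$ and a function $\Lambda\ge0$ on $[0,r]$ with
\begin{equation}\label{control}
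w(\bR)\le L\sqrt R,\qquad w\ge\mathrm{Leb}\text{ on }[0,T],\qquad\int w(I-u)\,\bar\nu(\mathrm{d}u)\le2w(I),\qquad\|\Lambda\|_{L^P(\bar\nu)}\le1,
\end{equation}
such that, for $\bar\nu$-almost every $u$ and all intervals $I$,
\begin{equation}\label{ZA}
\|Z^f_I\|_{C^3(B_R)}\le w(I)^\alpha,\qquad\|A^{f,u}_I\|_{C^2(B_R\times B_R)}\le\Lambda(u)\,w(I-u)^\alpha w(I)^\alpha.
\end{equation}
The same bounds hold for $\tilde f$. They hold for $Z^f-Z^{\tilde f}$ and $A^{f,u}-A^{\tilde f,u}$ with the extra factor $\rho(\|f-\tilde f\|)$.
\end{prop}

\begin{proof}
\emph{Step 1: links.} Take the sets $T_n$ of Lemma~\ref{nets}. A \emph{link of level $n$} is a pair $\ell=(f_1,f_2)$ of distinct elements of $T_n$. For $\psi:\bR^l\to\bR^m$ bounded by $1$ and $1$-Lipschitz, put
\[
e_\ell:=|f_1-f_2|,\qquad\psi_\ell:=\psi(f_1)-\psi(f_2),\qquad c_\ell:=2^{n/2}\|e_\ell\|.
\]
We add one \emph{base link} of level $0$, with $e_\ell=1$ and $\psi_\ell=\psi(0)$. In all cases $|\psi_\ell|\le e_\ell$.

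For two such functions $\psi,\psi'$ and $u\in[0,r]$, let $\Gamma(\psi,\psi',u)$ be the least $\Gamma$ such that, for all links and all intervals,
\begin{equation}\label{links}
|W(\psi_\ell)_I|\le\Gamma c_\ell\,w_{e_\ell}(I)^\alpha,\qquad|J^u(\psi_\ell,\psi'_{\ell'})_I|\le\Gamma c_\ell c_{\ell'}\,w_{e_\ell}(I-u)^\alpha w_{e_{\ell'}}(I)^\alpha.
\end{equation}
Apply Lemma~\ref{pair} to links of levels $n$ and $n'$, with $a=y2^{n/2}$ and $a'=y2^{n'/2}$. There are at most $\exp(C2^n)$ links of level $n$, and at most $\exp(C2^{\max(n,n')})$ such pairs. A union bound gives $\bP(\Gamma>Cy^2)\le Ce^{-cy^2}$ for large $y$. Thus $\bE\Gamma^P\le C$, uniformly in $\psi$, $\psi'$ and $u$.

\emph{Step 2: chains.} Let $\pi_nf$ be a nearest point to $f$ in $T_n$. Then $\psi(f)=\sum_\ell\psi_\ell$ in $L^2$, where $\ell$ runs over the base link and the links $(\pi_nf,\pi_{n-1}f)$. Pairs with equal entries are omitted. The \emph{cost} $\sum_\ell c_\ell$ of this chain is bounded uniformly in $f$.

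Likewise, $\psi(f)-\psi(\tilde f)$ is the sum over a chain made of $(\pi_jf,\pi_j\tilde f)$ and the links $(\pi_nf,\pi_{n-1}f)$ and $(\pi_{n-1}\tilde f,\pi_n\tilde f)$, $n>j$. For the best $j$, its cost is at most $\rho(\|f-\tilde f\|)$, where
\[
\rho(\delta):=\min_{j\ge0}\bigl(2^{j/2}\delta+8\ep_j\bigr)\to0\quad\text{as }\delta\downarrow0.
\]
These chains do not depend on $\psi$.

Associate with a chain of cost $c$ the probability measure $w_0:=\sum_\ell(c_\ell/c)w_{e_\ell}$. For two chains, \eqref{links} and the concavity of $x^\alpha$ give, almost surely and for all $I$,
\begin{equation}\label{chains}
\Bigl|W\Bigl(\sum\psi_\ell\Bigr)_I\Bigr|\le\Gamma c\,w_0(I)^\alpha,\qquad\Bigl|J^u\Bigl(\sum\psi_\ell,\sum\psi'_{\ell'}\Bigr)_I\Bigr|\le\Gamma cc'\,w_0(I-u)^\alpha w_0'(I)^\alpha.
\end{equation}
Let $w_1$ be the sum of the measures of the three chains attached to $(f,\tilde f)$ and of Lebesgue measure on $[0,T]$. Put $w_2:=\sum_{n\ge0}2^{-n}\bar\nu^{*n}*w_1$. Then $w_2\ge w_1$, $w_2(\bR)=2(3+T)$ and $\bar\nu*w_2\le2w_2$.

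\emph{Step 3: the space variables.} Take for $\psi$ and $\psi'$ normalized rows of the derivatives of order at most $4$ of $\sigma(\cdot+z')$ and $\sigma(\cdot+z)$. Let $\Gamma(z',z,u)$ be the sum of the finitely many resulting variables, computed from jointly continuous versions. By Step 1, the function
\[
\Gamma_*(u):=\Bigl(\iint\Gamma(z',z,u)^P(1+|z|+|z'|)^{-2l-1}\rd z\rd z'\Bigr)^{1/P}
\]
belongs to $L^P(\bar\nu)$ almost surely.

By Fubini's theorem, almost surely, \eqref{chains} holds for almost every $(z',z,u)$ and for all of our countably many chains. It bounds the derivatives of $Z^f$ up to order $4$ and those of $A^{f,u}$ up to order $3$. It also bounds those of the differences, because $J^u$ is bilinear. Since $P>2l$, Sobolev's inequality on unit balls turns these estimates into \eqref{ZA} and its analogues, with $w_2$ in place of $w$. The constants are $CR^{\alpha/2}\|\Gamma_*\|_{L^P(\bar\nu)}$ for $Z$ and $CR^{\alpha/2}\Gamma_*(u)$ for $A$. It remains to put
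\[
\lambda:=1+CR^{\alpha/2}\|\Gamma_*\|_{L^P(\bar\nu)},\qquad w:=\lambda^{1/\alpha}w_2,\qquad\Lambda:=CR^{\alpha/2}\Gamma_*/\lambda^2.\qedhere
\]
\end{proof}

By \eqref{control} and H\"older's inequality,
\begin{equation}\label{jensen}
\int(1+\Lambda(u))\,w(I-u)^\gamma\,\bar\nu(\mathrm{d}u)\le4w(I)^\gamma,\qquad0<\gamma\le2\alpha.
\end{equation}

\subsection{Continuity with respect to the input}

Fix $(f,g)$ and drop it from the notation. Write \eqref{N} as $N=B+M$, where $B$ is the drift, and put $V:=\nu*N$. Define
\[
Q_{s,t}:=N_{s,t}-Z_{s,t}(V(s)),\qquad\Xi_{s,t}:=Z_{s,t}(V(s))+\int A^u_{s,t}(V(s-u),V(s))\,\bar\nu(\mathrm{d}u).
\]
For $I=[s,t]$, we have
\begin{equation}\label{Q}
Q_I=B_I+(M_I-\Xi_I)+\int A^u_I(V(s-u),V(s))\,\bar\nu(\mathrm{d}u).
\end{equation}
For $s<\tau<t$, the definition of $A$ gives
\[
(A^u_{s,t}-A^u_{s,\tau}-A^u_{\tau,t})(z',z)=DZ_{\tau,t}(z)\bigl[\theta(u)Z_{s-u,\tau-u}(z')\bigr].
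\]
Consequently $\Xi_{s,\tau}+\Xi_{\tau,t}-\Xi_{s,t}=U_1+U_2+U_3$, where
\begin{align*}
U_1&=Z_{\tau,t}(V(\tau))-Z_{\tau,t}(V(s))-DZ_{\tau,t}(V(s))V_{s,\tau},\\
U_2&=DZ_{\tau,t}(V(s))\int\nu(\mathrm{d}u)\,Q_{s-u,\tau-u},\\
U_3&=\int\bigl\{A^u_{\tau,t}(V(\tau-u),V(\tau))-A^u_{\tau,t}(V(s-u),V(s))\bigr\}\,\bar\nu(\mathrm{d}u).
\end{align*}

\begin{lemm}\label{ito}
For fixed $(f,g)$, the following hold almost surely.
\begin{itemize}
\item[(i)] $\sup_I|Q_I|/|I|^{2\alpha}<\infty$.
\item[(ii)] For every interval $I$ with rational endpoints, the Riemann sums of $\Xi$ along the dyadic partitions of $I$ converge to $M_I$.
\end{itemize}
\end{lemm}

\begin{proof}
We may assume that $I=[s,t]\subset[0,T]$. Parameters that are measurable at time $s$ can be substituted into It\^o integrals over $[s,t]$. In particular,
\[
Q_I-B_I=\int_s^t\bigl\{\sigma(f(\tau)+V(\tau))-\sigma(f(\tau)+V(s))\bigr\}\rd W(\tau).
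\]
Since the coefficients are bounded, $V_I=O(|I|^{1/2})$ in every $L^n(\Omega)$. Hence $Q_I$, $Q_I-B_I$ and the last term of \eqref{Q} are $O(|I|)$ in every $L^n(\Omega)$. The last two have conditional mean zero at time $s$. So the sum of $M_{I'}-\Xi_{I'}$ over the $j$-th dyadic partition is $O(2^{-j/2})$ in $L^2(\Omega)$, which proves (ii).

By the Borel--Cantelli lemma, $|Q_{I'}|\le C|I'|^{2\alpha}$ for all dyadic $I'\subset[0,T]$, with a random $C$. By Kolmogorov's criterion, $V$ and $t\mapsto Z_{0,t}\in C^1(B_R)$ are $\alpha$-H\"older. Decompose $I$ into dyadic intervals $I'=[s',t']$, at most two of each length. Then
\[
Q_I=\sum_{I'}\bigl\{Q_{I'}+Z_{I'}(V(s'))-Z_{I'}(V(s))\bigr\}=O(|I|^{2\alpha}).\qedhere
\]
\end{proof}

By (ii) and continuity, the Riemann sum in \eqref{sew} may be replaced by $M_I$, for every $I$. The same is true for the difference of two solutions.

\begin{theo}\label{input}
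Let $\cF\subset L^2(0,T;\bR^l)$ be a GC set. The solution of \eqref{N} has a version such that $(f,g)\mapsto N^{f,g}\in C([0,T];\bR^d)$ is almost surely bounded and uniformly continuous on $\cF\times L^2(0,T;\bR^l)$.
\end{theo}

\begin{proof}
The solution is continuous in probability with respect to $(f,g)$. It therefore suffices to prove the assertion for $f$ and $g$ in countable dense sets. Fix a sample point at which Proposition~\ref{driver} and Lemma~\ref{ito} hold for all these inputs.

\emph{Step 1: a uniform bound.} Take $R\ge1+\sup|V|$, and any $w,\Lambda$ satisfying \eqref{control} and \eqref{ZA}. In this step, constants depend only on $b$, $\nu$, $\alpha$ and the dimensions. For $\delta\in(0,1]$, put
\[
q:=\delta^{-\alpha}+\sup_{w(I)\le\delta}|Q_I|/w(I)^{2\alpha},
\]
which is finite by Lemma~\ref{ito}. If $w(I)\le\delta$, then $|N_I|\le q\delta^{2\alpha}$. A longer interval splits into at most $2w(I)/\delta$ such intervals. Hence, for every $I$,
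\[
|Q_I|\le3q\bigl(w(I)^{2\alpha}+\delta^{2\alpha-1}w(I)\bigr).
\]
Apply this to $I-u$ and integrate, using \eqref{control} and \eqref{jensen}. For $w(I)\le\delta$ we obtain
\[
\int|Q_{I-u}|\,\bar\nu(\mathrm{d}u)\le Cq\,w(I)^{2\alpha},\qquad|V_I|\le C\bigl(w(I)^\alpha+q\,w(I)^{2\alpha}\bigr).
\]
It follows that $\min(|V_I|,|V_I|^2)\le Cq\,w(I)^{2\alpha}$ for these intervals. Since $q\ge\delta^{-\alpha}$, we also have $\min(1,|V_I|)\le Cq\,w(I)^\alpha$ for \emph{all} intervals.

Let $I=[s,t]$ with $w(I)\le\delta$. By \eqref{ZA},
\begin{gather*}
|U_1|\le Cw(I)^\alpha\min(|V_{s,\tau}|,|V_{s,\tau}|^2),\qquad|U_2|\le Cw(I)^\alpha\int|Q_{s-u,\tau-u}|\,\bar\nu(\mathrm{d}u),\\
|U_3|\le Cw(I)^\alpha\int\Lambda(u)w(I-u)^\alpha\bigl\{\min(1,|V_{s-u,\tau-u}|)+\min(1,|V_{s,\tau}|)\bigr\}\,\bar\nu(\mathrm{d}u).
\end{gather*}
By the preceding bounds and \eqref{jensen}, each term is at most $Cq\,w(I)^{3\alpha}$. Also $|B_I|\le Cw(I)$. Hence \eqref{sew} and \eqref{Q} give
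\[
q\le\delta^{-\alpha}+C+Cq\delta^\alpha,
\]
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta^\alpha\le\frac12$. Then $q$ is bounded by a constant, and so $\sup|N|\le C(1+w(\bR))$.

Choosing $R=1+\sup|V|$, we get $R\le C(1+L\sqrt R)$. Thus $N$ and $V$ are bounded uniformly in $(f,g)$.

\emph{Step 2: two inputs.} Fix one $R$ that is admissible for all inputs. Let $N$ and $\tilde N$ correspond to $(f,g)$ and $(\tilde f,\tilde g)$, and take the measure $w$ of the pair $(f,\tilde f)$. Constants may now depend on the sample point, but not on the inputs. By Step 1, both solutions satisfy $|Q_I|\le Cw(I)^{2\alpha}$ and $|V_I|\le Cw(I)^\alpha$ for all $I$. Put
\begin{gather*}
\gamma:=\rho(\|f-\tilde f\|)+\|g-\tilde g\|^{2-4\alpha},\qquad n(t):=\gamma+\sup_{s\le t}|N(s)-\tilde N(s)|,\\
q(t):=\sup_{I\subset(-\infty,t]}|Q_I-\tilde Q_I|/w(I)^{2\alpha}.
\end{gather*}
Let $I\subset(-\infty,t]$. The definition of $Q$ and \eqref{jensen} give
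\begin{equation}\label{dN}
|N_I-\tilde N_I|+|V_I-\tilde V_I|\le C(n(t)+q(t))\,w(I)^\alpha.
\end{equation}
Moreover, $|V-\tilde V|\le Cn(t)$ up to time $t$.

Write $U_1$ and $U_3$ with the integral remainder in Taylor's formula. Then each $U_i$ is an integral of products. The factors are increments of $V$, values of $Q$, and one of $D^2Z$, $DZ$, $DA^u$, evaluated on a segment between values of $V$. Replace the factors one at a time by those of the second solution. Proposition~\ref{driver}, \eqref{dN} and \eqref{jensen} yield, for any three points in $I$,
\[
\sum_{i=1}^3|U_i-\tilde U_i|\le C(n(t)+q(t))\,w(I)^{3\alpha}.
\]
For the drift, note that
\[
\int_I\min(1,|g-\tilde g|)\rd s\le\min\bigl(|I|,|I|^{1/2}\|g-\tilde g\|\bigr)\le|I|^{2\alpha}\|g-\tilde g\|^{2-4\alpha},\qquad I\subset[0,T].
\]
Hence $|B_I-\tilde B_I|\le Cn(t)w(I)^{2\alpha}$. The last terms of \eqref{Q} for the two solutions differ by at most the same amount. By \eqref{sew},
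\[
|Q_I-\tilde Q_I|\le Cn(t)\,w(I)^{2\alpha}+C_1q(t)\,w(I)^{3\alpha}.
\]
Use this bound when $C_1w(I)^\alpha\le\frac12$. For the other intervals, use $|Q_I-\tilde Q_I|\le Cn(t)$, which follows from the definition of $Q$. We obtain $q(t)\le Cn(t)$.

Now \eqref{dN} gives $n(t)\le n(s)+C_2n(t)w([s,t])^\alpha$ for $s<t$. Divide $[0,T]$ into a bounded number of intervals with $C_2w(I)^\alpha\le\frac12$. Since $n(0)=\gamma$, we conclude that $n(T)\le C\gamma$.
\end{proof}

The hypothesis on $\cF$ cannot be weakened, even without memory.

\begin{cor}\label{sde}
Let $\cF$ be compact in $L^2(0,T;\bR^l)$ and bounded in $L^\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cF$ is a GC set.
\item[(ii)] For all $d,m$, all $v\in\bR^d$ and all $\sigma\in C_b^\infty(\bR^d\times\bR^l;\bR^{d\times m})$, the solution of $\mathrm{d}X=\sigma(X,f(t))\rd W$, $X(0)=v$, has a version that is almost surely continuous in $f\in\cF$.
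\end{itemize}
\end{cor}

\begin{proof}
Assume (i), and apply Theorem~\ref{input} to $N=X-v$, with the inputs $(v,f)$ and $\nu*N=(N,0)$. Conversely, take $d=1$, $m=l$, and $\sigma(x,y)=y^\top$ for $y$ in a ball containing the values of the inputs. Then $X(T)-v$ is a continuous version of $G$ on $\cF$.
\end{proof}

\subsection{Regularity of nonlinear equations}

\begin{theo}\label{nonlinear}
Let $2\le p\le\infty$, let $b$ be bounded and Lipschitz, and let $\sigma\in C_b^\infty$. If \eqref{R} holds, then \eqref{NL} is regular on $E_p$. Moreover, for every $T$, the map $x\mapsto X^x\in C([0,T];\bR^d)$ is almost surely bounded and uniformly continuous on bounded subsets of $E_p$.
\end{theo}

\begin{proof}
For $x=(v,\eta)$, let $\bar x$ be equal to $\eta$ on $[-r,0)$ and to $v$ on $[0,\infty)$. Then $N=X^x-\bar x$ solves \eqref{N} with $f_x=\nu*\bar x$ and $g_x=\mu*\bar x$. Both are bounded linear functions of $x$ with values in $L^2(0,T)$. By Theorem~\ref{input}, it suffices to show that $\{f_x:\|x\|_{E_p}\le R\}$ is a GC set. The versions for different integers $R$ and $T$ then agree almost surely.

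By the stochastic Fubini theorem, $G(f_x)=\xi_0\cdot v+\int_0^r\xi_1(a)\cdot\eta(-a)\rd a$, where
\[
\xi_0=\int_0^T\nu([0,t])^\top\rd\beta(t),\qquad\xi_1(a)=\int_0^T\kappa(t+a)^\top\rd\beta(t).
\]
By \eqref{R}, $\xi=(\xi_0,\xi_1)$ is an integrable random element of $\bR^d\times L^{p'}(0,r)$. Let $(e_i)$ be an orthonormal basis of $L^2(0,T;\bR^l)$, and let $\Pi_n$ be the projection onto its first $n$ vectors. The martingale $\bE[\xi\,|\,G(e_1),\dots,G(e_n)]$ represents $G(\Pi_nf_x)$ in the same way, and it converges to $\xi$ in mean. Hence
\[
\delta_n:=\bE\sup_{\|x\|_{E_p}\le R}|G(f_x-\Pi_nf_x)|\to0.
\]
Since $\|f_x-\Pi_nf_x\|\le C\delta_n$, the set is totally bounded. Also $\phi(\delta)\le\sqrt n\,\delta+2\delta_n$ for every $n$, so the set is GC.
\end{proof}

\begin{cor}\label{gap}
Let $d=l=m=1$, let $b$ be bounded and Lipschitz, and let $\sigma\in C^\infty_b$ be nonconstant. Suppose that $\nu$ is supported in $[r_0,r]$ for some $r_0>0$. Then \eqref{NL} is regular on $E_p$ if and only if $\nu$ has a square-integrable density.
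\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{nonlinear}. Conversely, suppose that $\nu\ne0$ and that the equation is regular on $E_p$, and hence on $E_\infty$. On $[0,r_0)$ we have $\nu*X=\Psi_\nu\eta$, which is continuous when $\eta$ is.

Choose an open interval $O$ on which $|\sigma'|\ge c>0$. Since $\nu\ne0$, there are $\eta_0\in E_\infty$, an open interval $J\subset(0,r_0)$ and $\ep>0$ such that $\Psi_\nu(\eta_0+\eta)(t)\in O$ for all $t\in J$ and $\|\eta\|_\infty\le\ep$. The Gaussian process
\[
\eta\mapsto\int_J\sigma\bigl(\Psi_\nu(\eta_0+\eta)\bigr)\rd W=X_J-\int_Jb(\mu*X)\rd t
\]
has a continuous version. After decreasing $\ep$, it is therefore bounded on $\{\|\eta\|_\infty\le\ep\}$ with positive probability. By the Gaussian zero--one law and Fernique's theorem, its expected supremum is finite.

On this ball its increments dominate in $L^2(\Omega)$ those of $c\,\xi(\eta)$, where $\xi(\eta):=\int_J\Psi_\nu\eta\rd W$. By the Sudakov--Fernique inequality, $\xi$ is almost surely bounded on the ball. So $\xi$ has a version that is a continuous linear functional on $C_0$, and Lemma~\ref{density} applies with $p=\infty$. Thus $\nu$ has an $L^2$ density on $a+J$ for almost every $a\in(0,r)$. Finitely many of these intervals cover $[r_0,r]$.
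\end{proof}

\end{document}
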